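# Hamiltonicity of graphons at every density: characterization and hitting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the measurable, not necessarily symmetric, graphons whose samples are Hamiltonian with high probability, and those whose samples have a cycle cover. For every graphon of the first kind, the associated random process, directed or undirected, becomes Hamiltonian at the moment the last degree obstruction disappears. This determines the asymptotic probability of Hamiltonicity at every edge density. The results follow from a hitting-time theorem for weighted digraphs, which also applies to dense robust outexpanders.

## 1. Introduction

A *graphon* is a measurable function $W:[0,1]^2\to[0,1]$, not necessarily symmetric. To generate a *$W$-sample* on $[n]$, draw independent uniform *types* $x_1,\dots,x_n\in[0,1]$. Then, independently for different pairs $\{u,v\}$, decide the arcs $uv$ and $vu$ so that each arc $uv$ is present with probability $W(x_u,x_v)$. The two arcs of a pair may be dependent.

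- Independent arcs give the random digraph $\vec G(n,W)$.
- For symmetric $W$, arcs that appear together give the random graph $G(n,W)$.
- If exactly one arc of each pair appears, we get a random tournament.

A *cycle cover* is a spanning union of disjoint directed cycles. In a graph, an edge counts as a 2-cycle. "Whp" means with probability tending to 1.

### Previous results

For constant $W$, the limiting probability of Hamiltonicity is due to Komlós and Szemerédi [18]. The hitting-time theorem is due to Bollobás [5] and Ajtai, Komlós and Szemerédi [1], and for digraphs to Frieze [9].

Belabbas, Chen and Başar [4] asked which graphons have samples with a cycle cover whp, and treated symmetric step-graphons. Chen [6] proved zero-one laws for cycle covers and Hamilton cycles in $\vec G(n,W)$ for step-graphons.

The strongest result for general graphons is that of Garbe, Hladký and Piga [13]. They characterized the symmetric $W$ for which the dense undirected graph $G(n,W)$ is Hamiltonian whp. For connectivity, Hladký and Viswanathan [14] gave the characterization, and Gacitúa Fuentes, Kiwi and Pavez-Signé [11] proved a hitting-time theorem.

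Hitting-time theorems for Hamiltonicity are known in undirected hosts that have minimum degree $(1/2+\varepsilon)n$ or are pseudorandom [2, 7, 15]. Johansson [16] treats symmetric rate matrices whose nontrivial normalized eigenvalues tend to 0 and whose minimum and average row sums are comparable. Certain block models are treated in [3]. These hypotheses exclude general graphons.

### New results

Let $\mu$ be Lebesgue measure, and put
$$\deg^+(x)=\int W(x,y)\,dy,\qquad \deg^-(x)=\int W(y,x)\,dy,\qquad \deg=\min(\deg^+,\deg^-).$$
We use two conditions.

- **(I)** $\int_{A\times B}W>0$ whenever $\mu(A),\mu(B)>0$ and $\mu(A)+\mu(B)\ge1$. The sets may overlap.
- **(L)** $g(a):=\mu\{x:\deg(x)\le a\}=o(a)$ as $a\downarrow0$.

**Theorem 1.1 (characterization).** *Let $W$ be any graphon.*

*(a) A $W$-sample is Hamiltonian whp if and only if $W$ satisfies (I) and (L).*

*(b) A $W$-sample has a cycle cover whp if and only if $[0,1]$ has a finite partition $\Omega_1,\dots,\Omega_m$ into sets of positive measure such that $W=0$ a.e. on $\Omega_j\times\Omega_i$ for $i<j$, and each $W|_{\Omega_i^2}$, with normalized measure, satisfies (I) and (L).*

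For $G(n,W)$, part (a) is an equivalent form of the characterization in [13]. Our proof does not use that result or the regularity lemma.

Call a vertex *deficient* if it has in-degree or out-degree 0 in a digraph, or degree at most 1 in a graph.

**Theorem 1.2 (hitting time).** *Let $W$ satisfy (I) and (L). Consider either of these processes.*

*(i) Insert the arcs of a $W$-sample, or the edges of $G(n,W)$, in uniformly random order.*

*(ii) Draw the types. Then repeatedly insert a missing arc $uv$ (or edge, for symmetric $W$), chosen with probability proportional to $W(x_u,x_v)$.*

*Whp the process reaches a step with no deficient vertex, and it is Hamiltonian at the first such step.*

For $p=p_n\in(0,1]$ put $z^\pm(x)=np\deg^\pm(x)$, and write $z=z^\pm$ when $W$ is symmetric. Define
$$\lambda_n=\begin{cases} n\int\bigl(e^{-z^+}+e^{-z^-}-e^{-z^+-z^-}\bigr)\,dx&\text{for }\vec G(n,pW),\\[2pt] n\int(1+z)e^{-z}\,dx&\text{for }G(n,pW).\end{cases}$$

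**Theorem 1.3 (every density).** *In either model, if $W$ satisfies (I) and (L), then for every sequence $p_n$,*
$$\mathbb P(\text{Hamiltonian})=e^{-\lambda_n}+o(1).$$
*For arbitrary $W$ and $p_n$, the random (di)graph is Hamiltonian whp if and only if (I) holds and $\lambda_n\to0$.*

For example, if (I) holds and $\delta=\operatorname{ess\,inf}\deg>0$, there is a sharp threshold at $p=\log n/(\delta n)$. For $W(x,y)=x^a$ with $0<a<1$ and $p=cn^{a-1}$, the probability tends to $\exp(-\Gamma(1+1/a)c^{-1/a})$. We do not compute the limiting probability when (I) or (L) fails; see [12] for cycle covers in symmetric step-graphons.

These theorems come from a result about deterministic weights. Let $w\in[0,1]^{n\times n}$ have zero diagonal, and write $w(S,T)=\sum_{u\in S,v\in T}w(u,v)$. Let $d_v$ be the smaller of the $v$th row sum and the $v$th column sum. Label the vertices so that $d_1\le\dots\le d_n$.

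In the *$w$-process* $(G_t)$, each arc $uv$ arrives at an independent exponential time of rate $w(u,v)$. For symmetric $w$ we also allow the undirected version. Let $\tau$ be the first time with no deficient vertex.

**Theorem 1.4.** *There is an absolute constant $M$ with the following property. Fix $\alpha,\nu\in(0,1)$, and let $w=w_n$ satisfy:*

- **(H1)** *$d_1\to\infty$, and $d_v\ge Mv$ for all $v\le\alpha n$;*
- **(H2)** *$w(S,T)\ge\nu n^2$ whenever $|S|,|T|\ge\alpha n$ and $|S|+|T|\ge(1-\nu)n$.*

*Then whp $G_\tau$ is Hamiltonian.*

A digraph is a *robust $(\nu,\alpha)$-outexpander* if, whenever $\alpha n\le|S|\le(1-\alpha)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$. Kühn, Osthus and Treglown [20] proved that dense robust outexpanders are Hamiltonian. We obtain the hitting-time version.

**Corollary 1.5.** *Fix $0<\nu\le\alpha$. Take a robust $(\nu,\alpha)$-outexpander with all in- and out-degrees at least $2M\alpha n$, and insert its arcs in uniformly random order. Whp the process is Hamiltonian as soon as it has no deficient vertex. The same holds for graphs.*

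*Proof.* Apply Theorem 1.4 to the adjacency matrix with parameters $2\alpha$ and $\nu^2/2$. To check (H2), shrink $S$ to size $\lfloor(1-\alpha)n\rfloor$ if it is larger. At least $\nu n/2$ vertices of $T$ then have at least $\nu n$ in-neighbours in $S$. ∎

This covers digraphs of minimum semidegree $(1/2+\varepsilon)n$ and oriented graphs of minimum semidegree $(3/8+\varepsilon)n$, in particular all regular tournaments (see [19, Section 13]).

### Method

Following Karp [17] and Frieze [9], we find a cycle cover and then merge its cycles. In a complete host, symmetry makes the cover a uniform permutation, so it has few cycles. Other hosts lack this symmetry (compare [10]). Our replacement is Lemma 2.1, which needs neither symmetry nor expansion. We merge the cycles using the spread theorem of Frankston, Kahn, Narayanan and Park [8]. Binary trees for covering low-degree vertices, and weak compactness, are also used in [13].

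## 2. Cycle covers with few cycles

In Sections 2 and 3, digraphs on $[N]$ may have loops, and cycle covers are identified with permutations.

**Lemma 2.1.** *Let $H$ be a random digraph on $[N]$, and let $H_{-u}$ be its set of arcs whose tail is not $u$. Suppose that for all $u,y$, almost surely,*
$$\mathbb P(uy\in H\mid H_{-u})\le q,\qquad \mathbb P(u\text{ has an out-arc}\mid H_{-u})\ge\tfrac34 .$$
*Give the possible arcs fixed costs $c(\cdot)$ that are distinct powers of 2. Let $K$ be the number of cycles in the cheapest cycle cover of $H$, with $K=0$ if there is no cover. Then*
$$\mathbb EK\le4Nq+2(Nq)^2(1+\log N).$$

*Proof.* A *$(u,v)$-cover* is a spanning subdigraph of $H$ that is a disjoint union of cycles and one path from $v$ to $u$. The path is a single vertex if $u=v$. Let $R_{uv}$ be the cheapest $(u,v)$-cover, if there is one, and let $P_{uv}$ be its path. Both are functions of $H_{-u}$.

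Fix $s\le1/(4q)$ and define three events.

- $E_{uv}$: the path $P_{uv}$ exists and has exactly $s$ vertices.
- $E'_{uv}$: the event $E_{uv}$ holds, $u$ has an out-arc in $H$, and none of its out-arcs ends on $P_{uv}$.
- $E''_{uv}$: the path $P_{uv}$ exists and has more than $s$ vertices, and $H$ contains the arc from $u$ to its $(s+1)$st vertex.

Conditioning on $H_{-u}$ gives $\mathbb P(E'_{uv})\ge\frac12\mathbb P(E_{uv})$ and $\mathbb P(E''_{uv})\le q$. We claim that for each $v$,
$$\sum_u\mathbf 1_{E'_{uv}}\le\sum_{u'}\mathbf 1_{E''_{u'v}}.\tag{1}$$

Suppose $E'_{uv}$ holds. For $y\ne v$, let $m(y)$ be the predecessor of $y$ in $R_{uv}$. Build an exchange digraph as follows. For each $ay\in H\setminus R_{uv}$ with $y\neq v$, include an arc $a\to m(y)$ of length $c(ay)-c(m(y)y)$. It represents adding $ay$ and deleting $m(y)y$.

A directed cycle of exchanges produces another $(u,v)$-cover, so it has positive length. A path of exchanges from $u$ to $b$ produces a $(b,v)$-cover. Conversely, every $(b,v)$-cover with $b\ne u$ arises from such a path together with disjoint cycles of exchanges. Hence $R_{bv}$ is produced by a shortest path from $u$ to $b$.

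By $E'_{uv}$, some $b\ne u$ is reachable from $u$. The first arc $u\to u'$ of a shortest path to $b$ is itself a shortest path, since there are no negative cycles. Therefore
$$R_{u'v}=R_{uv}+uy-u'y$$
for some $uy\in H$. By $E'_{uv}$, the vertex $y$ lies on a cycle of $R_{uv}$. So $P_{u'v}$ consists of $P_{uv}$ followed by that cycle, traversed from $y$ to $u'$. Its $(s+1)$st vertex is $y$, and $u'y\in H$, so $E''_{u'v}$ holds. The map $u\mapsto u'$ is injective, because $u$ is the $s$th vertex of $P_{u'v}$. This proves (1).

It follows that $\sum_{u,v}\mathbb P(E_{uv})\le2N^2q$. If an arc $uv$ lies on an $s$-cycle of the cheapest cycle cover, deleting it leaves $R_{uv}$. In that case $E_{uv}$ holds and $uv\in H$, which has probability at most $q\,\mathbb P(E_{uv})$. So the expected number of $s$-cycles is at most $2(Nq)^2/s$. Finally, at most $4Nq$ cycles are longer than $1/(4q)$. ∎

Call $w\in[0,1]^{N\times N}$ *$\gamma$-indecomposable* if
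$$w(S,T)\ge\gamma|S||T|\quad\text{whenever }|S|+|T|\ge(1-\gamma)N.$$
All row and column sums of such a matrix are at least $\gamma N$.

**Lemma 2.2.** *Fix $\gamma>0$, let $w$ be $\gamma$-indecomposable, and put $k=\lfloor(\log N)/300\rfloor$. Let each vertex $u$ choose $k$ out-neighbours with law proportional to $w(u,\cdot)$ and $k$ in-neighbours with law proportional to $w(\cdot,u)$, all independently. Whp the resulting digraph has a cycle cover with at most $\log^6N$ cycles.*

*Proof.* Each choice takes any given value with probability at most $1/(\gamma N)$. Discard each choice independently with probability $\theta=1/\log N$, and let $H$ be the digraph of retained choices. Since $2N\,2^k\theta^{k/2}\to0$, whp each list retains at least $k/2$ choices.

If $H$ has no cycle cover, Hall's theorem gives $S,T$ with $|S|+|T|=N+1$ and no arc from $S$ to $T$. By symmetry suppose $s=|S|\le|T|$. An out-choice of $u\in S$ misses $T$ with probability at most $s/(\gamma N)$, and also at most $e^{-w(\{u\},T)/N}$. Use the first bound for two retained choices of each $u\in S$, and the second for the rest. As $w(S,T)\ge\gamma sN/2$, the probability of having no cover is at most
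$$o(1)+2\sum_{s\ge1}\Big(\frac{eN}s\Big)^{2s}\Big(\frac s{\gamma N}\Big)^{2s}e^{-(k/2-2)\gamma s/2}=o(1).$$

Now fix $u$. Reveal the retained out-choices of all other vertices. Also reveal every in-choice that is retained and differs from $u$. This determines $H_{-u}$. An in-choice stays hidden with probability at least $\theta$. Given that it is hidden, it is retained and equal to $u$ with probability at most $1/(\gamma N\theta)$. The out-choices of $u$ are untouched.

Thus Lemma 2.1 applies with $q=2k/(\gamma N\theta)$. It gives $\mathbb EK=O(\log^5N)$, and Markov's inequality finishes the proof. ∎

## 3. Merging the cycles

We use the following result [8, Theorem 1.6 and Remark 2.2].

**Spread theorem.** *There is an absolute constant $C_0$ with the following property. Let $E$ be a random subset of a finite set, with $|E|\le r$ always and $\mathbb P(S\subseteq E)\le q^{|S|}$ for all $S$. Then a binomial random subset of density at least $C_0q\log r$ contains a possible value of $E$, with probability tending to 1 as $r\to\infty$.*

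**Lemma 3.1.** *Fix $\gamma>0$. Let $w$ be $\gamma$-indecomposable, and let $\pi$ be any permutation of $[N]$ with $K\le\log^6N$ cycles. Let $H$ contain each arc $uv$ independently with probability at least $p\,w(u,v)$, where $p=\Omega(\log N/N)$. Whp $H$ together with the arcs of $\pi$ contains a Hamilton cycle.*

*Proof.* Let $\Gamma$ be the digraph with an arc $(u,v)$ whenever $w(u,\pi(v))\ge\gamma/2$. We construct a random permutation $\sigma$ such that $\pi\circ\sigma$ is a single cycle. Its set of arcs $E=\{(u,\sigma(u)):\sigma(u)\ne u\}$ will satisfy
$$E\subseteq\Gamma,\qquad|E|\le\log^8N,\qquad\mathbb P(S\subseteq E)\le(C'/N)^{|S|}\ \text{ for all }S,\tag{2}$$
where $C'$ depends only on $\gamma$.

This suffices. Call $(u,v)\in\Gamma$ *open* if $u\pi(v)\in H$. Arcs are open independently with probability at least $\gamma p/2\gg\log\log N/N$. By the spread theorem, whp some possible $E$ is entirely open. The corresponding $\pi\circ\sigma$ is the required Hamilton cycle.

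**Walks in $\Gamma$.** We have $e_\Gamma(S,T)\ge\gamma|S||T|/2$ whenever $|S|+|T|\ge(1-\gamma)N$. Put $S_0=\{u\}$, and let $S_{i+1}$ consist of the vertices with at least $\gamma|S_i|/2$ in-neighbours in $S_i$. Applying the inequality to $S_i$ and the complement of $S_{i+1}$ gives
$$|S_{i+1}|\ge\min(N,|S_i|+\gamma N).$$
Put $\ell=\lceil1/\gamma\rceil+1$ and $c=(\gamma^2/2)^{\ell-1}$. Then $S_\ell=[N]$. Tracing backwards shows:
$$\text{for all }u,v\text{ there are at least }cN^{\ell-1}\text{ walks of length }\ell\text{ from }u\text{ to }v.\tag{3}$$

**Stage 1: removing short cycles.** Put $\beta=c/(6\ell)$. Call a cycle *short* if it has fewer than $\beta N$ vertices. Fix one *root* on each cycle of $\pi$. We maintain a permutation $\rho$, initially $\pi$.

For each root $u_0$ in turn, we build a sequence $u_0,u_1,\dots,u_L$, where $L=(\ell-1)\lceil\log N\rceil$. On appending $u_i$ we replace $\rho$ by $\rho\circ(u_{i-1}\,u_i)$. The vertex $u_i$ is *legal* if it is not a root, has not been used before, and is not of the form $\rho^j(u_{i-1})$ with $|j|<\beta N$. At any step at most $3\beta N$ vertices are illegal.

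We append vertices in blocks of $\ell-1$. Each block is chosen uniformly among the interiors of walks of length $\ell$ in $\Gamma$ from the current last vertex to $u_0$, subject to every appended vertex being legal. By (3), the number of options is at least
$$cN^{\ell-1}-3\ell\beta N^{\ell-1}=cN^{\ell-1}/2.$$

At the end $\rho=\pi\circ\sigma_1$, where $\sigma_1$ is the product of the $K$ disjoint cycles $(u_0\,u_1\cdots u_L)$. The set $E_1$ of arcs of these cycles lies in $\Gamma$.

Throughout, every short cycle of $\rho$ contains a root whose sequence has not been started. Indeed, a transposition either splits one cycle or merges two. By legality, a split creates no short cycle. A merged cycle is short only if both parts were short, and then the part containing $u_i$ supplies an unstarted root. So the final $\rho$ has no short cycle.

Put $C=2/c$. Any $j$ specified non-root positions in the sequences take prescribed values with probability at most $(C/N)^j$. Let $S$ be a possible subset of $E_1$. Each component of $S$, with $a$ arcs, is of one of three kinds.

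- A path containing a root prescribes $a$ positions.
- A path with no root prescribes $a+1$ positions, once one of at most $KL$ placements is chosen.
- A whole cycle has $a=L+1$ and prescribes $a-1$ positions.

Since $KLC\le N\le e^{L+1}$, a union bound over placements gives
$$\mathbb P(S\subseteq E_1)\le(eC/N)^{|S|}.\tag{4}$$

**Stage 2: merging the long cycles.** Now $\rho$ has at most $h=\lceil1/\beta\rceil$ cycles. Put $m=h\ell$ and $b=(\beta c)^h$. Choose $h$ vertices from prescribed cycles, so that every cycle is represented, and join them cyclically using (3). This gives at least $bN^m$ closed walks $(z_i)_{i\in\mathbb Z_m}$ in $\Gamma$ that meet every cycle of $\rho$.

Put $\zeta=b/(6m^2)$, and cut the cycles of $\rho$ into intervals of between $\zeta N$ and $3\zeta N$ vertices. At most $bN^m/4$ of the walks have two entries in one interval. Only $o(N^m)$ contain a root or a vertex used in Stage 1. By the pigeonhole principle, there are distinct intervals $J_1,\dots,J_m$ whose product contains a set $\mathcal T$ of at least $(b\zeta^m/2)N^m$ of the remaining walks.

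Apply the Cauchy–Schwarz inequality once in each coordinate. This gives at least $(b\zeta^m/2)^{2^m}N^{2m}$ tuples $(z_i,z_i')_{i\in\mathbb Z_m}$ with $\prod_i\{z_i,z_i'\}\subseteq\mathcal T$. Only $O(N^{2m-1})$ have $z_i=z_i'$ for some $i$. Choose one of the others uniformly, and put $Z_i=\{z_i,z_i'\}$ and $Z=\bigcup_i Z_i$. All four arcs from $Z_i$ to $Z_{i+1}$ lie in $\Gamma$.

Delete the arcs $z\rho(z)$ with $z\in Z$. Since $Z$ meets every cycle, this cuts $\rho$ into $2m$ paths. Represent a path that starts in $\rho(Z_{i+1})$ and ends in $Z_j$ by an arc $i\to j$ of a multidigraph on $\mathbb Z_m$. All its in- and out-degrees equal 2. It is connected, because the path between the two cuts in $J_{i+1}$ gives an arc $i\to i+1$. So it has an Euler tour.

The tour orders the paths cyclically, so that a path ending at $z\in Z_j$ is followed by one starting at $\rho(z')$ with $z'\in Z_{j+1}$. Set $\sigma_2(z)=z'$, and let $\sigma_2$ fix all vertices outside $Z$. Then $\rho\circ\sigma_2$ is a single cycle, and $E_2=\{(z,\sigma_2(z)):z\in Z\}\subseteq\Gamma$.

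If $S\subseteq E_2$, then $S$ has $|S|$ distinct tails, all in $Z$. Given Stage 1, this has probability at most $(O(1)/N)^{|S|}$. Take $\sigma=\sigma_1\circ\sigma_2$. Summing over the $2^{|S|}$ ways of splitting $S$ between $E_1$ and $E_2$, and using (4), proves (2). ∎

## 4. Proof of Theorem 1.4

Take $M=e^{700}$. We treat both processes together, and say "edge" for an arc in the directed case.

A directed vertex has two *ports*: its possible out-arcs and its possible in-arcs. An undirected vertex has one port: its possible edges. The weight $d(s)$ of a port $s$ is the total weight of its edges. Thus $d_v$ is the least weight of a port of $v$.

By (H1), $d_v=\Omega(v)$ uniformly in $v$, and $d_1\to\infty$. Hence
$$\sum_vv^{-a}d_v^{-b}\to0\qquad\text{for fixed }a\ge0,\ b>0\text{ with }a+b>1.\tag{5}$$

### 4.1 Reduction to a fixed time

Fix $\Lambda>1$ and define $t$ by $\sum_ve^{-td_v}=\Lambda$. Then
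$$td_v\ge\log(v/\Lambda).\tag{6}$$
In particular $t=\Omega(\log n/n)$. Also $\Lambda\le t^{-2}\sum_v d_v^{-2}$, so $t\to0$.

Choose for each $v$ a port of weight $d_v$, and count the chosen ports with no edge at time $t$. The mean is $\Lambda$. Two ports share at most one edge, so the second moment is at most $\Lambda+e^t\Lambda^2$. Chebyshev's inequality gives $\mathbb P(\tau\le t)\le1/\Lambda+o(1)$.

Each vertex has two *first edges*: its first in-arc and first out-arc, or its first two undirected edges. Let $F$ be the set of all first edges. Then $F\subseteq G_\tau$. Since $\Lambda$ is arbitrary, it suffices to prove that **$G_t\cup F$ is Hamiltonian whp.**

Realize the arrival time of each edge $uv$ as the first point of a Poisson process of rate $w(u,v)$. Mark the points in $(0.9t,t]$ at random, so as to obtain independent Poisson variables
$$\xi^+_{uv},\quad \xi^-_{uv},\quad \xi^0_{uv}$$
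of mean $t\,w(u,v)/60$ for every ordered pair $(u,v)$. Each counts points on the edge $uv$. An undirected edge carries six of these variables.

Put $\eta=\min(\alpha,\nu)/10$. Call a vertex $v>\eta n$ *poor* if $\sum_y\xi^+_{vy}$ or $\sum_y\xi^-_{yv}$ is less than $(\log n)/100$. By (6), both sums have mean at least $(1-o(1))(\log n)/60$. So whp at most $\eta n$ vertices are poor.

In that event, let $X$ consist of the poor vertices and all $v\le\eta n$. Otherwise let $X=\{v:v\le\eta n\}$. By (H1), we always have
$$|X|\le2\eta n,\qquad d_v\ge M\eta n\ \text{ for }v>\eta n,\qquad|X\cap[v]|\le2d_v/M\ \text{ for all }v.\tag{7}$$

### 4.2 Covering $X$ by paths

**Lemma 4.1.** *Whp $G_t\cup F$ contains a union $\mathcal P$ of disjoint (directed) paths, with at most $2|X|$ edges, in which every vertex of $X$ is interior. It can be chosen as a function of $X$ and the arrival times of the edges meeting $X$.*

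*Proof.* Consider a set of edges of total weight $D$, and a time $\theta\le1$. Since $e^x-1\le2x$ on $[0,1]$, the probability that fewer than five of them arrive by time $\theta$ is at most
$$e^{-\theta D}(1+2\theta D)^4=O(e^{-0.95\,\theta D}).\tag{8}$$

For a port $s$ of $v$, put $\theta_s=d(s)^{-0.99}$. An edge of $s$ is *early at $v$* if it arrives by time $\theta_s$. By (8) and (5), whp both first edges of every vertex are early at that vertex.

**Reserving neighbours.** Process the vertices $v\in X$ in increasing order, one port at a time. A vertex is *available* if it is not in $X\cap[v]$ and has not been reserved.

Suppose at least five edges of the current port $s$ lead to available vertices and arrive by time $\min(0.9t,\theta_s)$. Then $s$ *reserves* the other ends of the first five. Otherwise $s$ reserves nothing and we call $v$ *tiny*.

There is a constant $C$ such that, with $\phi_v=Cv^{-0.8}$, the following holds for every vertex set $I$ and every set $E$ of at most four edges:
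$$\mathbb P(\text{all vertices of }I\text{ are tiny}\mid\text{arrival times on }E)\le\prod_{v\in I}\phi_v.\tag{9}$$

To see this, condition also on all marked points after time $0.9t$, which determine $X$. When a port $s$ of $v$ is processed, at most $11|X\cap[v]|\le22d_v/M$ vertices are unavailable. The edges of $s$ outside $E$ that lead to available vertices have not been examined, and they have total weight at least $0.99\,d(s)$. By (6) and $d_v=\Omega(v)$,
$$\min(0.9t,\theta_s)\,d(s)\ge0.9\log v-O(1).$$
So (8) bounds the probability that $s$ reserves nothing, given the past, by $O(v^{-0.8})$. This proves (9).

**Tiny vertices do not interfere.** For tiny $i$, let $Y_i$ consist of $i$ and the other ends of its two first edges. We show that whp none of the following occurs:

- (a) $|Y_i|<3$ for some tiny $i$;
- (b) $Y_i\cap Y_j\ne\emptyset$ for distinct tiny $i,j$;
- (c) a non-tiny vertex reserves vertices in two different sets $Y_i,Y_j$.

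Let $a_{vy}$ be the sum of $\theta_sw(e)$ over the edges $e$ between $v$ and $y$, where $s$ is the port of $v$ containing $e$. Each term bounds the probability that $e$ is early at $v$. Since weights are at most 1,
$$\|a_{v\cdot}\|_r\le2d_v^{1/r-0.99}\qquad(r\ge3/2).$$
Put $b_y=\sum_i\phi_ia_{iy}$. Then $\|\phi\|_{3/2}=O(1)$, and by (5),
$$\|b\|_2\le\|b\|_{3/2}\le2\sum_i\phi_id_i^{-0.32}=o(1).$$

On the event that all first edges are early, take union bounds over the witnessing edges and use (9). Event (a) has probability at most $\sum_i\phi_i\|a_{i\cdot}\|_2^2=o(1)$. Event (b) has probability at most $\sum_y(2\phi_yb_y+b_y^2)=o(1)$.

Suppose (c) occurs and (b) does not, with $v$ reserving $y\in Y_i$ and $y'\in Y_j$. The witnessing edges join the pairs $\{v,y\}$, $\{v,y'\}$, $\{i,y\}$ if $y\neq i$, and $\{j,y'\}$ if $y'\ne j$. These pairs are distinct. By Hölder's inequality, the probability is at most
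$$\sum_v\Big(\sum_ya_{vy}(\phi_y+b_y)\Big)^2\le\|\phi+b\|_{3/2}^2\sum_v\|a_{v\cdot}\|_3^2=O\Big(\sum_vd_v^{-1.3}\Big)=o(1).$$

**Building the paths.** Assume none of (a)–(c) occurs. Every port of a non-tiny vertex of $X$ then has at least two reserved vertices outside $\bigcup_i Y_i$.

Give each $v\in X$ two *children*. If $v$ is tiny, these are the vertices of $Y_v\setminus\{v\}$, joined to $v$ by its first edges. Otherwise they are two of its reserved vertices outside $\bigcup_i Y_i$, one for each port in the directed case.

No vertex has two parents, and no tiny vertex has a parent. A child in $X$ of a non-tiny vertex $v$ is larger than $v$. Hence the parent–child edges form a forest.

Go through $X$ from the roots of this forest downwards. If the edge between $v$ and its parent was kept, keep just one child edge of $v$; in the directed case keep the one in the other port. Otherwise, or if $v$ is a root, keep both child edges.

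Every vertex of $X$ now has two kept edges, one entering and one leaving in the directed case. Every other vertex has at most one. The kept edges form $\mathcal P$. ∎

### 4.3 Contracting the paths

Orient the paths of $\mathcal P$ if they are undirected, and regard each uncovered vertex as a trivial path. We get $N\ge(1-4\eta)n$ paths partitioning the vertex set. Let the $i$th run from $f_i$ to $l_i$. All these endpoints lie outside $X$. Define
$$w'(i,j)=w(l_i,f_j).$$

**The matrix $w'$ is $\gamma$-indecomposable for $\gamma=\eta/2$.** Let $S$ be a nonempty set of last vertices and $T$ a nonempty set of first vertices, with $|S|+|T|\ge(1-\gamma)N\ge(1-5\eta)n$. By symmetry suppose $|S|\le|T|$. If $|S|\ge\alpha n$, apply (H2).

Otherwise, since $S$ avoids $X$, at least half of the vertices $v\in S$ satisfy $v\ge(\eta n+|S|)/2$. By (H1), these have $d_v\ge M(\eta n+|S|)/2$. At most $|S|+5\eta n$ vertices lie outside $T$, so each such $v$ sends weight at least $\eta n$ into $T$. Thus $w(S,T)\ge\eta n|S|/2\ge\gamma|S||T|$.

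**The remaining randomness.** Regard a point counted by $\xi^+_{vy}$ as an out-choice of $y$ by $v$. Regard a point counted by $\xi^-_{yv}$ as an in-choice of $y$ by $v$. Expose information in three steps.

1. Reveal the numbers of out-choices and in-choices of each vertex. This determines $X$. Given these numbers, the choices are independent, with laws proportional to $w(v,\cdot)$ and $w(\cdot,v)$.
2. Reveal all points, with their marks, on edges meeting $X$. This determines $\mathcal P$. Vertices outside $X$ discard their choices that lie in $X$.
3. Each last vertex reveals and discards its out-choices that are not first vertices. Each first vertex does the same with its in-choices that are not last vertices.

By (7), in each of steps 2 and 3 the choices are discarded independently, each with conditional probability at most $4/(M-2)\le5/M$. Whp every list of a vertex outside $X$ starts with $m\ge(\log n)/100$ choices. It loses $m/3$ or more in a given step with probability at most
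$$2^m(5/M)^{m/3}\le e^{-200m}\le n^{-2}.$$
So whp each $l_i$ keeps at least $(\log n)/300$ out-choices, and each $f_j$ keeps at least $(\log n)/300$ in-choices.

Given everything revealed, the surviving choices are independent, with laws proportional to the rows and columns of $w'$. Lemma 2.2 gives whp a permutation of $[N]$ with at most $\log^6N$ cycles, each of whose arcs $ij$ corresponds to an edge $l_if_j$ of $G_t$.

The variables $\xi^0_{l_if_j}$ are still unexposed. They are independent, and each is positive with probability at least $t\,w'(i,j)/120$. Lemma 3.1 now gives whp a Hamilton cycle on $[N]$. Expanding the paths turns it into a Hamilton cycle of $G_t\cup F$. ∎

## 5. Graphons

Under (L) we have $g(a)=O(a)$ for all $a>0$. By dominated convergence, for every fixed $c>0$,
$$n\int e^{-cn\deg(x)}dx=\int_0^\infty e^{-z}\,n\,g\Big(\frac z{cn}\Big)\,dz\to0.\tag{10}$$

### Proof of Theorem 1.2

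For process (i), let $w$ be the adjacency matrix of the sample. For process (ii), let $w(u,v)=W(x_u,x_v)$ for $u\ne v$. In both cases the $w$-process inserts edges in the required random order. It suffices to show that $d_1\to\infty$ in probability, and that the inequalities in (H1) and (H2) hold whp for some fixed $\alpha,\nu$.

**(H1).** Given $x_v$, the row and column sums of $v$ are sums of $n-1$ independent $[0,1]$-valued variables with means $\deg^\pm(x_v)$. By Chernoff's bound and (10), whp both sums are at least $n\deg(x_v)/3$ for every $v$. Since $ng(K/n)\to0$ for each fixed $K$, we get $d_1\to\infty$ in probability.

Choose $\alpha\in(0,1)$ so that $g(3Ma)\le a/(2e)$ for $a\le\alpha$. The probability that at least $k$ types have $\deg\le3Mk/n$ is at most
$$\bigl(en\,g(3Mk/n)/k\bigr)^k.$$
This is at most $2^{-k}$ for $k\le\alpha n$, and it tends to 0 for each fixed $k$. Its sum over $k\le\alpha n$ is therefore $o(1)$, which gives (H1).

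**(H2).** We claim that for some $\nu>0$,
$$\int_{A\times B}W\ge3\nu\quad\text{whenever }\mu(A),\mu(B)\ge\alpha\text{ and }\mu(A)+\mu(B)\ge1-\nu.\tag{11}$$
Otherwise take counterexamples $A_j,B_j$ with $\nu=1/j$. Along a subsequence, their indicators converge weakly in $L^2$ to functions $f,h:[0,1]\to[0,1]$. The integral operator with kernel $W$ is compact, so $\iint W(x,y)f(x)h(y)\,dx\,dy=0$. Also $\int f,\int h\ge\alpha$ and $\int f+\int h\ge1$. The sets $\{f>0\}$ and $\{h>0\}$ then contradict (I).

Order the vertices by type, and let $W_n$ be the step function of the matrix $(W(x_u,x_v))$ with zero diagonal. Then $\mathbb E\|W_n-W\|_1\to0$. For continuous $W$ this follows from the uniform convergence of the order statistics. In general, approximate $W$ by a continuous $U$ and use $\mathbb E\|W_n-U_n\|_1\le\|W-U\|_1$.

By (11), whp the matrix for process (ii) has $w(S,T)\ge2\nu n^2$ for all $S,T$ as in (H2). For the adjacency matrix, Hoeffding's inequality over the independent pairs, with a union bound over the $4^n$ choices of $(S,T)$, then gives $w(S,T)\ge\nu n^2$ whp. ∎

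### Proof of Theorem 1.1

Sufficiency in (a) follows from Theorem 1.2(i). For sufficiency in (b), apply (a) to the vertices with types in each $\Omega_i$.

Now suppose the sample has a cycle cover whp. Call an ordered partition into sets of positive measure *triangular* if $W=0$ a.e. on $\Omega_j\times\Omega_i$ for $i<j$. Almost surely, every cycle of the sample then stays within one part.

If a part has measure $a$ and $n=\lfloor1/a\rfloor$, it receives exactly one vertex with probability $na(1-a)^{n-1}\ge1/(2e)$. In that event there is no cycle cover. So the measures of parts of triangular partitions are bounded away from 0. Choose a triangular partition with the most parts, and let $\Omega$ be one of its parts.

*Suppose (I) fails on $\Omega$.* Then $W=0$ a.e. on $A\times B$ for some $A,B\subseteq\Omega$ of positive measure with $\mu(A)+\mu(B)\ge\mu(\Omega)$. Put $h=\mathbf 1_A+\mathbf 1_B-\mathbf 1_\Omega$, so that $\int h\ge0$.

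If $h=0$ a.e., splitting $\Omega$ into $B,A$ contradicts maximality. Otherwise the law of large numbers or the central limit theorem gives $\sum_vh(x_v)>0$ with probability at least $1/2-o(1)$. The vertices with types in $A$ then outnumber those with types in $\Omega\setminus B$, where their successors must lie. So there is no cycle cover, a contradiction.

*Suppose (L) fails on $\Omega$*, say for out-degrees. Then for some $c\in(0,1)$ and infinitely many $n$, there is a set $A_n\subseteq\Omega$ of measure $c/n$ on which $\int_\Omega W(x,y)\,dy\le1/n$. Let $Z$ count the vertices with type in $A_n$ that have no out-neighbour with type in $\Omega$. Then $\mathbb EZ\ge c/e$ and $\mathbb EZ^2\le c+c^2$. So $\mathbb P(Z>0)\ge c/(2e^2)$, again a contradiction.

This proves necessity in (b). If the sample is Hamiltonian whp, the partition has only one part, which proves necessity in (a). ∎

### Proof of Theorem 1.3

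Assume (I) and (L), and let $Z$ be the number of deficient vertices. The model with graphon $pW$ is the state at time $-\log(1-p)$ of the $w$-process, where $w$ is the adjacency matrix of the model with graphon $W$. By Theorem 1.2,
$$\mathbb P(\text{Hamiltonian})=\mathbb P(Z=0)+o(1).$$

As a function of $p$, the quantity $\lambda_n$ is continuous and decreasing, and equals $n$ at $p=0$. By (10), it tends to 0 for each fixed $p>0$. Also $\mathbb P(Z=0)$ increases with $p$. By monotonicity and passing to subsequences, we may therefore assume $\lambda_n\to\lambda\in(0,\infty)$. Then $p\to0$, and $np\to\infty$ because $\lambda_n\ge ne^{-np}$. We show that $Z$ converges to a Poisson variable of mean $\lambda$.

In the directed case, let $z$ be any of $z^+$, $z^-$, $z^++z^-$, and put $f=e^{-z}$. In the undirected case put $f=(1+z)e^{-z}$. For every fixed real $K$,
$$n\int fe^{Kpz}=n\int f+o(1).\tag{12}$$
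Indeed, on $\{z\le p^{-1/2}\}$ the extra factor is $1+o(1)$, and $n\int f\le\lambda_n$. Since $n\mu\{z\le a\}=O(a/p)$, the remaining set contributes at most
$$O\Big(p^{-1}\sum_{j\ge p^{-1/2}-1}(j+1)e^{-j/2}\Big)=o(1)$$
to either integral in (12).

Fix $j$ vertices and condition on their types. With probability $1-O(p)$ there is no edge among them. The other $n-j$ vertices attach to them independently.

In the directed case, write each deficiency indicator as "sink, plus source, minus both", and expand the product. Each term requires certain ports to be empty. Its probability is
$$(1+O(p))\exp\Big(-(1+O(p))\sum_{i\le j}z_i\Big),$$
where $z_i$ is $z^+$, $z^-$ or $z^++z^-$ at the $i$th type.

In the undirected case, an outside vertex is adjacent to the $i$th fixed vertex and to no other fixed vertex with probability $(1+O(p))z_i/n$. It is adjacent to the $i$th and to some other fixed vertex with probability $O(pz_i/n)$. Hence all $j$ vertices are deficient with probability
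$$(1+O(p))\prod_{i\le j}(1+z_i)\cdot\exp\Big(-(1+O(p))\sum_{i\le j}z_i\Big).$$

Integrating over the types and using (12), the $j$th factorial moment of $Z$ tends to $\lambda^j$ in both cases. Thus $\mathbb P(Z=0)\to e^{-\lambda}$, which proves the formula.

Finally let $W$ be arbitrary. If the model with graphon $p_nW$ is Hamiltonian whp, then so is the model with graphon $W$. Theorem 1.1 gives (I) and (L), and the formula gives $\lambda_n\to0$. Conversely, $\lambda_n\ge ng(1/n)/e$, so $\lambda_n\to0$ implies (L). If (I) also holds, the formula shows that the model is Hamiltonian whp. ∎
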